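\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\SD}{\slashed{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Hol}{\mathrm{Hol}^\infty(S^o_{\omega,\sigma})}
\DeclareMathOperator{\divv}{div}
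\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\title[A short proof of Riesz continuity]{A short proof of the Riesz
continuity of Dirac operators under perturbations of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bandara, McIntosh
and Ros\'en that bounded holomorphic functions of a Dirac-type operator
depend Lipschitz continuously on $L^\infty$ perturbations of its
coefficients. The proof consists of a second-order resolvent expansion and
a summation by parts along a discrete heat flow. It uses no dyadic cubes,
off-diagonal estimates or Poincar\'e inequalities, and it dispenses with
six of the nine original hypotheses. For the Atiyah--Singer Dirac operator,
bounded curvature suffices and the injectivity radius plays no role.
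\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns two self-adjoint operators $D$ and $\Dt$ with common
domain $W^{1,2}(\cV)$, where $\cV$ is a vector bundle over a complete
Riemannian manifold $(\cM,g)$. They differ by
\begin{equation}\label{eq:struc}
 \Dt-D=A_1\nabla+\divv A_2+A_3,
\end{equation}
where the $A_i$ are bounded multiplication operators. The aim is the
estimate
\begin{equation}\label{eq:goal}
 \norm{f(\Dt)-f(D)}\lesssim \eps\norm{f}_\infty,
 \qquad \eps=\norm{A_1}_\infty+\norm{A_2}_\infty+\norm{A_3}_\infty,
\end{equation}
for $f$ bounded and holomorphic in a conical neighbourhood of $\R$. When
$f(\lambda)=\lambda/\sqrt{1+\lambda^2}$, the left side is the Riesz distance
between the operators, which is used in the study of spectral flow. The
guiding example is a pair of Atiyah--Singer Dirac operators, for which
$\eps$ is controlled by the uniform distance between the two metrics.

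Lesch \cite[Proposition 2.2]{Lesch} controls the Riesz distance by the norm
of $\Dt-D$ from $W^{1,2}$ to $L^2$. That norm involves a derivative of
$A_2$ and need not be small with $\eps$. The estimate \eqref{eq:goal} is the
main theorem of Bandara, McIntosh and Ros\'en \cite[Theorem 2.4]{BMR}. It is
a relative of Calder\'on's commutator theorem \cite{Cal}, and they prove it
with methods from \cite{CMM} and from the Kato square root problem, as in
\cite{AKM}. They reduce it to two quadratic estimates, and split each into a
principal part, a cancellation part and a Carleson part. This takes dyadic
cubes on $\cM$, uniform local frames, a Poincar\'e inequality, exponential
off-diagonal bounds and Carleson's embedding theorem. The sequel \cite{BR}
adapts the same scheme to manifolds with boundary. We know of no other
proof.

Our proof needs none of these tools. It rests on three observations.

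First, $\Dt-D$ has norm $O(\sqrt\eps)$ from $H^{1/2}$ to $H^{-1/2}$, in the
Sobolev scale of $D$. The second-order remainder in the resolvent expansion
therefore contributes $O(\eps)$. What is left is linear in the $A_i$ and
involves the resolvent of $D$ only.

Second, $\Dt-D$ is a commutator $[Y,D]$ up to an error of norm $O(\eps)$
from $H^{1/2}$ to $H^{-1/2}$, and the commutator contributes exactly
$[Y,f(D)]$. The operator $Y$ is built from triangular truncations with
respect to the dyadic spectral projections of $D$.

Third, these truncations are bounded. To see this we smooth the coefficient
by implicit Euler steps for the heat equation. The energy inequality for one
step, summed by parts, gives the only quadratic estimate that is needed.

Much of this has classical roots. Trading a perturbation for a commutator
goes back to Friedrichs \cite{Fr}, and the role of commutators and
triangular truncation is familiar from double operator integrals \cite{BS}.
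The truncation is a paraproduct in the sense of Coifman and Meyer \cite{CM};
for paraproducts adapted to semigroups on doubling spaces, see
\cite{Ber,Frey}. Lemma \ref{lem:carl} is modelled on Uchiyama's proof of a
Carleson embedding by Green's formula; see \cite[Lemma 1.1]{PTW}, and
\cite{FP} for a dyadic form. Carleson embeddings for semigroups with no
metric structure appear in work of Mei \cite{Mei}. The maximum principle in
Lemma \ref{lem:energy} is the usual Beurling--Deny truncation argument. Our
contribution is the reduction through $\sqrt\eps$, and a form of Uchiyama's
argument that applies to the spectral projections of an operator of which
only the domain is known.

The paper is arranged as follows. The main result, Theorem \ref{thm:main},
is stated in \S\ref{sec:setup}. In \S\ref{sec:dirac} we apply it to the
Atiyah--Singer Dirac operator; nothing later depends on that section. The
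first two observations occupy \S\ref{sec:red} and the third occupies
\S\ref{sec:tri}, which ends with the proof of the theorem. No result of
\cite{BMR} is used.

\section{Setup and statement of the main theorem}\label{sec:setup}

\subsection{Notation}
We write $\ip{\cdot,\cdot}$ and $\norm{\cdot}$ for the $L^2$ inner product
and norm, and $(\cdot,\cdot)$ and $|\cdot|$ for their pointwise versions.
Inner products are linear in the first variable. Bundle maps carry the
pointwise Hilbert--Schmidt norm. Outside \S\ref{sec:dirac}, the constants in
$\lesssim$ and $\simeq$ depend only on the quantities listed in Theorem
\ref{thm:main}.

\subsection{Manifolds and bundles}
Let $\cM$ be a smooth connected manifold of dimension $n$, with a complete,
locally Lipschitz metric $g$ and volume measure $\mu$. Let $\cV$ be a smooth
complex vector bundle of rank $N$ with a locally Lipschitz Hermitian metric.
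Let $\nabla$ be a connection on $\cV$ that has locally bounded coefficients
and is compatible with the metric almost everywhere. Together with the
Levi-Civita connection, it induces connections of the same kind on
$T^*\cM\otimes\cV$ and on
\[
 \cE=\Hom(T^*\cM\otimes\cV,\cV).
\]

For each of these bundles, $W^{1,2}$ is the space of $u\in L^2$ whose weak
derivative $\nabla u$ lies in $L^2$. The product and chain rules hold almost
everywhere. By completeness and mollification, $C_c^\infty$ is dense in
$W^{1,2}$. We put $\divv=-\nabla^*$. Then $\divv F=\tr\nabla F$ for
$F\in W^{1,2}(T^*\cM\otimes\cV)$, so that
\begin{equation}\label{eq:ibp}
 |\ip{\nabla u,F}|\le\sqrt n\,\norm{u}\,\norm{\nabla F},
 \qquad u\in W^{1,2}(\cV).
\end{equation}

\subsection{Functional calculus}
For $\omega\in(0,\pi/2)$ and $\sigma\in(0,\infty]$, let $\Hol$ be the space
of bounded holomorphic functions on
\[
 S^o_{\omega,\sigma}=\{x+iy:\ y^2<x^2\tan^2\omega+\sigma^2\},
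\]
with the supremum norm $\norm{f}_\infty$. Functions of self-adjoint
operators are defined by the spectral theorem.

Put $\delta=\frac12\min(\tan\omega,\sigma)$, and let
$\gamma\subset S^o_{\omega,\sigma}$ be the positively oriented boundary of
the region $|y|<\delta(1+|x|)$. It is symmetric under complex conjugation.
For $z\in\gamma$ and $\lambda\in\R$ we have
$|z-\lambda|\ge|y|\gtrsim1+|z|$, and hence
\begin{equation}\label{eq:dist}
 |z-\lambda|\simeq 1+|z|+|\lambda|.
\end{equation}
If $S$ is self-adjoint and at least one of $u,v$ lies in $\dom(S)$, then
\begin{equation}\label{eq:cauchy}
 \ip{(f(S)-f(0))u,v}=\frac1{2\pi i}\int_\gamma
 f(z)\,\ip{((z-S)^{-1}-z^{-1})u,v}\,dz .
\end{equation}
Indeed, $|(z-\lambda)^{-1}-z^{-1}|\lesssim|\lambda||z|^{-2}$ on $\gamma$, so
the scalar Cauchy formula holds and can be integrated against the spectral
measure.

\subsection{The main theorem}
We make two hypotheses on operators $D$ and $\Dt$ in $L^2(\cV)$.
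\begin{enumerate}[(H1)]
\item\label{H1} Both are self-adjoint with domain $W^{1,2}(\cV)$, and for
$S\in\{D,\Dt\}$,
\[
 C^{-1}\norm{u}_{W^{1,2}}\le\norm{u}+\norm{Su}\le C\norm{u}_{W^{1,2}}.
\]
\item\label{H2} If $u\in\dom(D^2)$, then $\nabla u\in W^{1,2}$ and
$\norm{\nabla^2u}\le c_W(\norm{D^2u}+\norm{u})$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $D$ and $\Dt$ satisfy \ref{H1} and \ref{H2}. Suppose that
\eqref{eq:struc} holds in the sense of distributions, that is,
\begin{equation}\label{eq:weak}
 \ip{(\Dt-D)u,v}=\ip{A_1\nabla u,v}-\ip{A_2u,\nabla v}+\ip{A_3u,v},
 \qquad u,v\in W^{1,2}(\cV),
\end{equation}
where $A_1$, $A_2^*\in L^\infty(\cE)$ and $A_3\in L^\infty(\End\cV)$. Put
$\eps=\sum_i\norm{A_i}_\infty$. Then for all $\omega\in(0,\pi/2)$,
$\sigma\in(0,\infty]$ and $f\in\Hol$,
\[
 \norm{f(\Dt)-f(D)}_{L^2\to L^2}\lesssim\eps\norm{f}_\infty .
\]
The implicit constant depends only on $n$, $N$, $C$, $c_W$, $\omega$ and
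$\sigma$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.4]{BMR}. Hypothesis (A1) there is finite
dimensionality, and (A8) and (A9) are \ref{H1} and \ref{H2}. The hypotheses
(A2)--(A7) concern volume growth, a Poincar\'e inequality, uniform frames
and the coefficients of $D$. We do not assume them. All that we keep is the
local boundedness of the connection coefficients, which is implied by (A5).
\end{remark}

\section{Application to the Atiyah--Singer Dirac operator}\label{sec:dirac}

Let $(\cM,g)$ be a smooth complete spin manifold with spinor bundle $\cS$
and Dirac operator $\SD_g$. Let $\gt$ be a locally Lipschitz metric with
Levi-Civita connection $\tilde\nabla$, and let $\rho$ be the least number
such that $e^{-\rho}|X|_g\le|X|_{\gt}\le e^\rho|X|_g$ for all vectors $X$.
Let $B$ be the $g$-positive endomorphism with $\gt(BX,BX')=g(X,X')$. As in
Bourguignon and Gauduchon \cite{BG}, $B$ identifies the orthonormal frames
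of the two metrics, and hence their spinor bundles. In a local
$g$-orthonormal frame, the Dirac operator of $\gt$ becomes
\begin{equation}\label{eq:BG}
 \SD_{\gt}\psi=\sum_ie_i\cdot\nabla_{Be_i}\psi+\frac14\sum_{i,j,k}
 \gt\big(\tilde\nabla_{Be_i}(Be_j)-B\nabla_{Be_i}e_j,\,Be_k\big)\,
 e_i\cdot e_j\cdot e_k\cdot\psi .
\end{equation}
It is symmetric in $L^2(\cS,d\mu_{\gt})$ on compactly supported Lipschitz
spinors. We use the same symbol for any self-adjoint extension.

\begin{theorem}\label{thm:dirac}
Suppose that $\rho\le1$, that the curvature tensor of $g$ is bounded by $K$,
and that $|\nabla\gt|\le K$ almost everywhere. Then for $f\in\Hol$,
\[
 \norm{f(\SD_{\gt})-f(\SD_g)}_{L^2\to L^2}\lesssim\rho\norm{f}_\infty,
\]
with a constant depending only on $n$, $K$, $\omega$ and $\sigma$.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.1]{BMR}, $\gt$ is the pullback of a metric by a $C^{1,1}$
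diffeomorphism. There $\mathrm{Ric}_g$ and $\nabla\mathrm{Ric}_g$ are
bounded and the injectivity radius is positive. These assumptions give
uniform $C^2$ bounds for $g$ in harmonic charts \cite[Theorem 1.2]{Heb}, and
hence bounded curvature. So that result is a special case.
\end{remark}

\begin{proof}
Put $D=\SD_g$. By completeness, $D$ and $D^2$ are essentially self-adjoint
on $C_c^\infty$ \cite{Ch}. The Lichnerowicz formula
$D^2=\nabla^*\nabla+\frac14\mathrm{scal}$ gives \ref{H1} for $D$. For
$\psi\in C_c^\infty$, commuting derivatives twice and integrating by parts
twice gives
\[
 \norm{\nabla^2\psi}^2\lesssim\norm{\nabla^*\nabla\psi}^2
 +\norm{\nabla\psi}^2+\norm{\psi}\norm{\nabla^2\psi}.
\]
With the Lichnerowicz formula and density, this proves \ref{H2}. (Such an
estimate is attributed to Bunke in \cite{BMR}.)

Let $\tau=(\det B)^{-1/2}$, so that $d\mu_{\gt}=\tau^2d\mu$. Then
$\Dt=\tau\SD_{\gt}\tau^{-1}$ is self-adjoint in $L^2(\cS,d\mu)$, and
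$f(\SD_{\gt})=\tau^{-1}f(\Dt)\tau$. We have
$|B-I|+|\tau^{\pm1}-1|\lesssim\rho$ and $|\nabla B|\lesssim1$. It therefore
suffices to estimate $f(\Dt)-f(D)$. We may assume that $\rho$ is small,
since this operator has norm at most $2\norm f_\infty$.

Both $\tilde\nabla-\nabla$ and $d\log\tau$ are linear in $\nabla B$. Hence
\eqref{eq:BG} gives
\begin{equation}\label{eq:diff}
 (\Dt-D)\psi=\sum_ie_i\cdot\nabla_{(B-I)e_i}\psi
 +\sum_l\beta_l(\nabla_{e_l}B)\psi .
\end{equation}
Here $\beta=\sum_le^l\otimes\beta_l$ is a section of
$T^*\cM\otimes\Hom(\End T\cM,\End\cS)$ that is polynomial in $B$ and
$B^{-1}$ with parallel coefficients. Thus $|\beta|+|\nabla\beta|\lesssim1$.
Following an idea of \cite{BMR}, we put $A_2=\beta(B-I)$ and use the product
rule:
\[
 \sum_l\beta_l(\nabla_{e_l}B)\psi=\divv(A_2\psi)
 -\sum_l\beta_l(B-I)\nabla_{e_l}\psi-(\tr\nabla\beta)(B-I)\psi .
\]
This is the structure \eqref{eq:struc} with $\eps\lesssim\rho$. Also
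$\norm{(\Dt-D)\psi}\lesssim\rho\norm{D\psi}+\norm\psi$ by \eqref{eq:diff}.
For small $\rho$, the Kato--Rellich theorem now gives \ref{H1} for $\Dt$,
with a uniform constant. Theorem \ref{thm:main} finishes the proof.
\end{proof}

\section{Reduction to a triangular estimate}\label{sec:red}

From now on we assume the hypotheses of Theorem \ref{thm:main}. For
$j\ge0$, let $E_j$ be the spectral projection of $1+|D|$ for the interval
$[2^j,2^{j+1})$, and write
\[
 u_j=E_ju,\qquad u_{\le j}=u_0+\dots+u_j,\qquad \Lambda=\sum_{j\ge0}2^jE_j .
\]
Then $\Lambda\le1+|D|\le2\Lambda$, so $\norm{u}_{W^{1,2}}\simeq\norm{\Lambda
u}$ by \ref{H1}. Let $\cF$ be the dense subspace of those $u\in L^2(\cV)$
that have only finitely many nonzero $u_j$.

We use the following form of Schur's test. Let $X$ be a sesquilinear form on
$\cF$ with $|X(u_j,v_k)|\le\kappa_{|j-k|}2^{s(j+k)}\norm{u_j}\norm{v_k}$ for
all $u,v,j,k$. The Cauchy--Schwarz inequality on each diagonal then gives
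\begin{equation}\label{eq:schur}
 |X(u,v)|\le2\Big(\sum_{r\ge0}\kappa_r\Big)\norm{\Lambda^su}\norm{\Lambda^sv}.
\end{equation}

\subsection{Expansion of the resolvent}
Put $V=\Dt-D$, and for $z\in\gamma$ put $R_z=(z-D)^{-1}$ and
$\Rt_z=(z-\Dt)^{-1}$. The operator $V$ is symmetric on $W^{1,2}(\cV)$, and
$R_z$ preserves $\cF$. Two applications of the resolvent identity give
$\Rt_z-R_z=R_zVR_z+R_zV\Rt_zVR_z$, that is,
\begin{equation}\label{eq:expand}
 \ip{(\Rt_z-R_z)u,v}=\ip{VR_zu,R_{\bar z}v}+\ip{\Rt_zVR_zu,VR_{\bar z}v}.
\end{equation}
By \eqref{eq:dist}, $\int_\gamma(1+|\lambda|)|z-\lambda|^{-2}|dz|\lesssim1$
for $\lambda\in\R$. The spectral theorem therefore gives
\begin{equation}\label{eq:square}
 \int_\gamma\norm{\Lambda^{1/2}R_zu}^2\,|dz|\lesssim\norm u^2 .
\end{equation}
The next lemma controls the last term of \eqref{eq:expand}.

\begin{lemma}\label{lem:second}
For $u,v\in\cF$ and $z\in\gamma$,
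\[
 |\ip{\Rt_zVu,Vv}|\lesssim\eps\norm{\Lambda^{1/2}u}\norm{\Lambda^{1/2}v}.
\]
\end{lemma}

\begin{proof}
By \ref{H1} and the symmetry of $V$, we have
$|\ip{Vu_j,v_k}|\lesssim2^{\min(j,k)}\norm{u_j}\norm{v_k}$. By
\eqref{eq:weak}, we also have
$|\ip{Vu_j,v_k}|\lesssim\eps2^{\max(j,k)}\norm{u_j}\norm{v_k}$. So
\eqref{eq:schur} applies with $s=\frac12$ and
$\kappa_r\simeq\min(2^{-r/2},\eps2^{r/2})$. Splitting the sum where
$2^r=1/\eps$ shows that $\sum_r\kappa_r\lesssim\sqrt\eps$. Hence
\begin{equation}\label{eq:sqrt}
 \norm{\Lambda^{-1/2}Vu}\lesssim\sqrt\eps\,\norm{\Lambda^{1/2}u},
 \qquad u\in\cF .
\end{equation}
Next, $\norm{\Lambda\Rt_z}\lesssim1$ on $\gamma$ by \ref{H1} and
\eqref{eq:dist}, and $\Rt_z^*=\Rt_{\bar z}$. It follows that
$|\ip{\Rt_zu_j,v_k}|\lesssim2^{-\max(j,k)}\norm{u_j}\norm{v_k}$. Now
\eqref{eq:schur}, with $s=-\frac12$ and $\kappa_r\simeq2^{-r/2}$, gives
\[
 |\ip{\Rt_zu,v}|\lesssim\norm{\Lambda^{-1/2}u}\norm{\Lambda^{-1/2}v}.
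\]
By continuity this holds for all $u,v\in L^2(\cV)$. Apply it to $Vu$ and
$Vv$, and use \eqref{eq:sqrt}.
\end{proof}

\subsection{Reduction to a commutator}
For a bounded operator $Y$, define a form on $\cF$ by
$[Y,D](u,v)=\ip{YDu,v}-\ip{Yu,Dv}$.

\begin{proposition}\label{prop:first}
Suppose that there is an operator $Y$ with $\norm Y\lesssim\eps$ and
\begin{equation}\label{eq:normal}
 |\ip{Vu,v}-[Y,D](u,v)|\lesssim\eps\norm{\Lambda^{1/2}u}\norm{\Lambda^{1/2}v},
 \qquad u,v\in\cF .
\end{equation}
Then $\norm{f(\Dt)-f(D)}\lesssim\eps\norm f_\infty$.
\end{proposition}

\begin{proof}
Let $u,v\in\cF$. Since $DR_z=zR_z-1$,
\[
 [Y,D](R_zu,R_{\bar z}v)=\ip{YR_zu,v}-\ip{Yu,R_{\bar z}v}=\ip{[Y,R_z]u,v}.
\]
So \eqref{eq:expand}, \eqref{eq:normal} and Lemma \ref{lem:second} give
\[
 |\ip{(\Rt_z-R_z-[Y,R_z])u,v}|\lesssim
 \eps\norm{\Lambda^{1/2}R_zu}\norm{\Lambda^{1/2}R_{\bar z}v}.
\]
Apply \eqref{eq:cauchy} to $\Dt$ with the pair $(u,v)$, and to $D$ with the
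pairs $(u,v)$, $(u,Y^*v)$ and $(Yu,v)$. The terms with $f(0)$ and $z^{-1}$
cancel, leaving
\[
 \ip{(f(\Dt)-f(D)-[Y,f(D)])u,v}
 =\frac1{2\pi i}\int_\gamma f(z)\ip{(\Rt_z-R_z-[Y,R_z])u,v}\,dz .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:square}, the right side has
modulus $\lesssim\eps\norm f_\infty\norm u\norm v$. Finally,
$\norm{[Y,f(D)]}\le2\norm Y\norm f_\infty\lesssim\eps\norm f_\infty$.
\end{proof}

\subsection{Reduction to a triangular truncation}

\begin{proposition}\label{prop:secondred}
Suppose that for all $a\in L^\infty(\cE)$ and $u,v\in\cF$,
\begin{equation}\label{eq:tri}
 \sum_{j\ge0}|\ip{a\nabla(D+i)^{-1}u_j,v_{\le j}}|
 \lesssim\norm a_\infty\norm u\norm v .
\end{equation}
Then there is an operator $Y$ as in Proposition \ref{prop:first}.
\end{proposition}

\begin{proof}
Let $G=a\nabla(D+i)^{-1}$, so that $\norm G\lesssim\norm a_\infty$ by
\ref{H1}. By \eqref{eq:tri}, its triangular part $T_a=\sum_{k\le j}E_kGE_j$
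extends from $\cF$ to an operator with $\norm{T_a}\lesssim\norm a_\infty$.
Consider the form
\[
 X(u,v)=\ip{a\nabla u,v}-[T_a,D](u,v)
 =\ip{(G-T_a)(D+i)u,v}+\ip{T_au,(D-i)v}.
\]
It satisfies
\[
 X(u_j,v_k)=\begin{cases}\ip{G(D+i)u_j,v_k},&j<k,\\
 \ip{Gu_j,(D-i)v_k},&j\ge k.\end{cases}
\]
In both cases
$|X(u_j,v_k)|\lesssim\norm a_\infty2^{\min(j,k)}\norm{u_j}\norm{v_k}$. By
\eqref{eq:schur} with $s=\frac12$,
\[
 |X(u,v)|\lesssim\norm a_\infty\norm{\Lambda^{1/2}u}\norm{\Lambda^{1/2}v}.
\]
Use this with $a=A_1$ and with $a=A_2^*$, and note that
\[
 -\ip{A_2u,\nabla v}=-\overline{\ip{A_2^*\nabla v,u}},\qquad
 [T_a^*,D](u,v)=-\overline{[T_a,D](v,u)} .
\]
Since $\Lambda\ge1$, the term $\ip{A_3u,v}$ is bounded by the right side of
\eqref{eq:normal}. Thus \eqref{eq:weak} shows that \eqref{eq:normal} holds
for $Y=T_{A_1}+(T_{A_2^*})^*$.
\end{proof}

\section{The triangular estimate}\label{sec:tri}

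It remains to prove \eqref{eq:tri}. By homogeneity we may assume that
$|a|\le1$. The sum is finite, so by dominated convergence we may also assume
that $a$ has compact support. Then $a\in L^2(\cE)$. Fix $u,v\in\cF$, and fix
$J$ such that $u_j=v_j=0$ for $j>J$.

\subsection{A discrete heat flow}
Put $a_{J+1}=a$. For $j=J,J-1,\dots,0$, let
$a_j=(1+4^{-j}\nabla^*\nabla)^{-1}a_{j+1}$. In other words, $a_j$ is the
unique minimiser of $\norm{b-a_{j+1}}^2+4^{-j}\norm{\nabla b}^2$ among
$b\in W^{1,2}(\cE)$, and
\begin{equation}\label{eq:EL}
 \ip{a_{j+1}-a_j,\phi}=4^{-j}\ip{\nabla a_j,\nabla\phi},
 \qquad\phi\in W^{1,2}(\cE).
\end{equation}
We write $\theta_j=2^{-j}|\nabla a_j|$.

\begin{lemma}\label{lem:energy}
Let $0\le j\le J$, and let $\cW$ be $\cV$ or $T^*\cM\otimes\cV$. Then
$|a_j|\le1$, and for $w\in W^{1,2}(\cW)$,
\begin{equation}\label{eq:energy}
 \norm{\theta_jw}^2\le\int(|a_{j+1}|^2-|a_j|^2)|w|^2\,d\mu
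 +4^{1-j}\norm{\nabla w}^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:mult}
 \norm{\theta_jw}\le\norm w+2^{1-j}\norm{\nabla w}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose inductively that $|a_{j+1}|\le1$. Let $b=a_j/\max(1,|a_j|)$ be the
pointwise projection of $a_j$ onto the unit ball, so that
$|b-a_{j+1}|\le|a_j-a_{j+1}|$. Almost everywhere on $\{|a_j|\le1\}$ we have
$\nabla b=\nabla a_j$. On $\{|a_j|>1\}$, compatibility of the connection
gives $|\nabla b|^2=(|\nabla a_j|^2-|\nabla|a_j||^2)/|a_j|^2$. Hence
$|\nabla b|\le|\nabla a_j|$. By uniqueness of the minimiser, $a_j=b$, so
$|a_j|\le1$.

For $w\in C_c^\infty(\cW)$, take $\phi=|w|^2a_j$ in \eqref{eq:EL}. Pointwise,
\begin{align*}
 \re(a_{j+1}-a_j,\phi)&\le\tfrac12(|a_{j+1}|^2-|a_j|^2)|w|^2,\\
 \re(\nabla a_j,\nabla\phi)&\ge|\nabla a_j|^2|w|^2-2|\nabla a_j||w||\nabla w|
 \ge\tfrac12|\nabla a_j|^2|w|^2-2|\nabla w|^2 .
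\end{align*}
This proves \eqref{eq:energy} for such $w$. The general case follows by
density and Fatou's lemma.
\end{proof}

\subsection{The quadratic estimate}
Put $w_j=v_{\le j}$ and $w_{-1}=0$, and for $0\le j\le J$ put
\[
 c_j=\norm{\theta_jw_j}+2^{-j}\norm{\Lambda w_j}.
\]
These numbers are finite by \eqref{eq:mult}, and $\norm{v_j}\le c_j$. Since
$|a_j|\le1$, the product rule gives
\begin{equation}\label{eq:prod}
 \norm{w_j}_{W^{1,2}}+\norm{a_j^*w_j}_{W^{1,2}}
 +\norm{|a_j|^2w_j}_{W^{1,2}}\lesssim2^jc_j .
\end{equation}

\begin{lemma}\label{lem:carl}
We have $\sum_{j=0}^Jc_j^2\lesssim\norm v^2$.
\end{lemma}

\begin{proof}
By orthogonality,
$\sum_j4^{-j}\norm{\Lambda w_j}^2\le\sum_k\norm{v_k}^2\sum_{j\ge k}4^{k-j}
=\frac43\norm v^2$. Hence \eqref{eq:energy} gives
\[
 \sum_{j=0}^Jc_j^2\lesssim\norm v^2+|\Sigma|,\qquad
 \Sigma=\sum_{j=0}^J\int(|a_{j+1}|^2-|a_j|^2)|w_j|^2\,d\mu .
\]
Sum by parts, using $|w_j|^2-|w_{j-1}|^2=2\re(w_j,v_j)-|v_j|^2$ and
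$w_J=v$. The result is
\[
 \Sigma=\norm{|a|v}^2+\sum_{j=0}^J\norm{|a_j|v_j}^2
 -2\re\sum_{j=0}^J\ip{|a_j|^2w_j,v_j}.
\]
The first two terms are each at most $\norm v^2$. In the last,
$v_j=2^{-j}\Lambda v_j$, so \eqref{eq:prod} gives
\[
 |\ip{|a_j|^2w_j,v_j}|\le2^{-j}\norm{\Lambda(|a_j|^2w_j)}\norm{v_j}
 \lesssim c_j\norm{v_j}.
\]
Therefore $\sum_jc_j^2\lesssim\norm v^2+\norm v(\sum_jc_j^2)^{1/2}$, which
proves the lemma.
\end{proof}

\subsection{The bound for the truncation}

\begin{proposition}\label{prop:tri}
The estimate \eqref{eq:tri} holds.
\end{proposition}

\begin{proof}
Let $h_j=(D+i)^{-1}u_j$ and $F_j=\nabla h_j$. By \ref{H1} and \ref{H2},
\begin{equation}\label{eq:bern}
 2^j\norm{h_j}+\norm{F_j}+2^{-j}\norm{\nabla F_j}\lesssim\norm{u_j}.
\end{equation}
This is the only use of \ref{H2}. We split the $j$th term of \eqref{eq:tri}
as
\begin{equation}\label{eq:split}
 \ip{aF_j,w_j}=\ip{\nabla h_j,a_j^*w_j}
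 +\sum_{m=j}^J\ip{(a_{m+1}-a_m)F_j,w_j}.
\end{equation}
By \eqref{eq:ibp}, \eqref{eq:prod} and \eqref{eq:bern}, the first term on
the right has modulus $\lesssim\norm{u_j}c_j$.

For the others, let $F\in C_c^\infty(T^*\cM\otimes\cV)$ and
$w\in C_c^\infty(\cV)$, and let $\phi$ be the section $\xi\mapsto(\xi,F)w$
of $\cE$. Then $(b,\phi)=(bF,w)$ for $b\in\cE$, and
$|\nabla\phi|\le|w||\nabla F|+|F||\nabla w|$. So \eqref{eq:EL} gives
\[
 |\ip{(a_{m+1}-a_m)F,w}|\le2^{-m}\big(\norm{\theta_mw}\norm{\nabla F}
 +\norm{\theta_mF}\norm{\nabla w}\big).
\]
By \eqref{eq:mult}, both sides are continuous in $F,w\in W^{1,2}$. We may
thus take $F=F_j$ and $w=w_j$. For $m\ge j$, \eqref{eq:mult} and
\eqref{eq:bern} give $\norm{\theta_mF_j}\lesssim\norm{u_j}$. Likewise
$\norm{\theta_mv_k}\lesssim\norm{v_k}\le c_k$ for $k\le m$, and so
\[
 \norm{\theta_mw_j}\le\norm{\theta_mw_m}+\sum_{k=j+1}^m\norm{\theta_mv_k}
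 \lesssim\sum_{k=j}^mc_k .
\]
Since $\norm{\nabla F_j}\lesssim2^j\norm{u_j}$ and
$\norm{\nabla w_j}\lesssim2^jc_j$, we conclude that
\[
 |\ip{(a_{m+1}-a_m)F_j,w_j}|\lesssim2^{j-m}\norm{u_j}\sum_{k=j}^mc_k .
\]
Inserting this in \eqref{eq:split} and summing in $m$ gives
$|\ip{aF_j,w_j}|\lesssim\norm{u_j}\sum_{k=j}^J2^{j-k}c_k$. Finally, by the
Cauchy--Schwarz inequality and Lemma \ref{lem:carl},
\[
 \sum_{j=0}^J|\ip{aF_j,w_j}|\lesssim\sum_{r=0}^J2^{-r}
 \sum_{j=0}^{J-r}\norm{u_j}c_{j+r}\lesssim\norm u\norm v .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:tri} verifies the hypothesis of Proposition
\ref{prop:secondred}, which provides the operator $Y$. Proposition
\ref{prop:first} then gives the stated estimate. The constants came only
from \eqref{eq:ibp}, \eqref{eq:dist}, \ref{H1} and \ref{H2}. The rank $N$
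enters only if the $A_i$ are measured in operator norm, as in \cite{BMR},
which changes $\eps$ by a factor of at most $\sqrt N$.
\end{proof}

\end{document}
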